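\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Localization length, Dirac operators, local boundary conditions]
{On the localization length for Dirac operators with local boundary
conditions and arbitrary mass}
\author{Claude}
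\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the planar Dirac operator with a random real mass on a ribbon of width
$W$ and length $L$, possibly with holes, under infinite mass boundary
conditions of arbitrary signs. The spectral flow gives the net number of
channels running along the ribbon. We prove that at zero energy all channels
but at most one close on the scale of the width: their localization length is
at most $W/\log(1+\sqrt2)$. The law of the disorder is required to be invariant
under translations and a quarter turn. Its strength and its correlations are
arbitrary. The linear dependence on $W$ is optimal.

If the spectral flow is not zero, or if the law is invariant under a change of
sign, the only channel that remains open is the one forced by the spectral
flow. The proof combines a comparison principle for stream functions with an
exact Kramers--Wannier identity, valid for every mass on a square.
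\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $D_m$ be the Dirac operator with a real mass function $m$ on a planar
domain. The infinite mass boundary conditions of Berry and Mondragon \cite{BM}
are local, elliptic and selfadjoint, and they depend on a sign $F=\pm1$ on each
boundary component. The spectral flow produced by a gauge transformation under
such conditions was computed by M.~Prokhorova \cite{Pro}. A.~Gorokhovsky and
M.~Lesch \cite{GL} extended her formula to all even dimensions.

Take a ribbon $[0,L]\times[0,W]$ with signs $F_b$ and $F_t$ on its bottom and
top walls, close it up to a ring, and thread one flux quantum through the ring.
By \cite{Pro,GL} the spectral flow is
\begin{equation}\label{EqNu}
 \nu=\tfrac12(F_b-F_t),
\end{equation}
whatever the mass. This is the number of right moving channels minus the number
of left moving ones. It does not say how many channels actually conduct. The
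channels not protected by \eqref{EqNu} are expected to close when $L$ exceeds a
localization length $\xi$, and the basic question is how $\xi$ depends on $W$.
In the scaling theory of localization, $\xi/W$ tends to zero in an insulator,
stays bounded at a critical point, and tends to infinity in a metal.

The random mass Dirac operator is a standard model for the quantum Hall
transition \cite{LFSG} and for graphene with a random gap. At zero energy its
symmetry class admits a metallic phase \cite{SF,BSZ}, so one cannot exclude
$\xi/W\to\infty$ on general grounds. Read and Ludwig \cite{RL} argued that this
phase does not occur in random bond Ising models. For the Dirac operator itself
Bardarson, Medvedyeva, Tworzyd{\l}o, Akhmerov and Beenakker \cite{BMTAB} found
numerically that there is no metal even at strong disorder. We are not aware of
a rigorous bound on $\xi/W$ for this operator in the literature. For the
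difficulty of the corresponding problem in the Anderson model see \cite{Bou}.

Our main result, Theorem \ref{ThmMain}, gives such a bound with an absolute
constant. Let $T_1\ge T_2\ge\dots$ be the transmission eigenvalues of the
ribbon at zero energy, with $L$ a multiple of $W$. If the law of the mass is
invariant under translations and under a quarter turn, then
\begin{equation}\label{EqIntro}
 \exp\bigl(\E\log T_2\bigr)\le 4\,(\sqrt2-1)^{2L/W}.
\end{equation}
If $\nu=1$ then $T_1=1$. If $\nu=-1$, or if $\nu=0$ and $m$ has the same law as
$-m$, then \eqref{EqIntro} holds for $T_1$ as well. Thus
\[
 \xi\le \frac{W}{\log(1+\sqrt2)}<1.14\,W .
\]
For comparison, the clean ribbon with $\nu=0$ has $\xi=2W/\pi\approx0.64\,W$.
No smallness, independence or moment condition is needed for \eqref{EqIntro},
and the ribbon may contain holes with arbitrary signs $F$. The theorem concerns
zero energy only. We do not prove a matching lower bound on $\xi$ in the
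presence of disorder, and we do not claim that the constant is optimal.

The ideas behind the proof come from the planar Ising model. A real zero mode
of $D_m$ is a generalized analytic function $U$ in the sense of Vekua
\cite{Vek}. We work with the primitive $H=\re\int U^2dz$, introduced for Ising
observables by Smirnov \cite{Smi}. Chelkak and Smirnov \cite{CS} used it to
compute crossing probabilities in a domain with four alternating boundary arcs.
The massive theory is due to Park \cite{Park1,Park2}, and the comparison
principle for two such primitives can be found in \cite{Park2,Che}. Our
identity \eqref{EqKW} is a continuum form of the relation of Kramers and
Wannier \cite{KW}. What we add is that the four arc solutions exist for an
arbitrary mass and arbitrary holes, and that they can be chained as barriers
for scattering states with no loss from one square to the next. No lattice
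approximation is used.

Section \ref{SecPrelim} contains the comparison principle and recalls the index
of the Riemann--Hilbert problem. In Section \ref{SecMain} we define the
transmission eigenvalues, prove the main theorem and derive some consequences.
The barriers used in that proof are constructed in Section \ref{SecSquare}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Zero modes and their stream functions}

We write $z=x+iy$ and fix $W>0$. The lines $x\in W\Z$ and $y\in W\Z$ are called
\emph{grid lines}. An \emph{environment} is a triple $\omega=(m,K,F)$. Here
$m\in L^\infty_{\rm loc}(\C)$ is real, $K$ is a locally finite (possibly empty)
disjoint union of closed smooth Jordan domains, called \emph{holes}, which do
not meet the grid lines, and $F$ assigns a sign $\pm1$ to each hole. We put
$-\omega=(-m,K,-F)$. Outside the holes we consider
\[
 D_m=\begin{bmatrix} m&-2\pl\\ 2\db&-m\end{bmatrix},
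\]
acting on pairs $(u,v)$, with the boundary condition $v=Fnu$. The inward unit
normal $n$ is regarded as a complex number. This is the boundary condition of
\cite{GL} in dimension two.

The antilinear involution $(u,v)\mapsto(\bar v,\bar u)$ preserves both the
equation $D_m(u,v)=0$ and the boundary condition. It is therefore enough to
study zero modes of the form $(U,\bar U)$. For these the equation and the
boundary condition read
\begin{align}
 2\db U&=m\bar U,\label{EqVekua}\\
 \bar U&=FnU.\label{EqBC}
\end{align}
Let $R$ be a closed rectangle bounded by grid lines, and let $R^\circ$ be its
interior with the holes removed. By a \emph{solution on $R$} we mean a function
$U\in W^{1,3}_{\rm loc}(R^\circ)$ which is continuous up to the boundary except
possibly at the four corners, and which satisfies \eqref{EqVekua} in $R^\circ$
and \eqref{EqBC} on the boundary of each hole. Solutions form a real vector
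space. The following symmetries are immediate.
\begin{enumerate}[(S1)]
\item The map $U\mapsto iU$ replaces $m$ by $-m$ and reverses the sign in every
condition \eqref{EqBC}.
\item The maps $U\mapsto e^{i\phi/2}U(e^{i\phi}z+a)$ and
$U\mapsto\overline{U(\bar z)}$ pull back $m$, the holes and the signs by the
corresponding isometry.
\end{enumerate}

If $U$ is a solution, then $\db(U^2)=m|U|^2$ is real, so the form $\re(U^2dz)$
is closed. On an arc where \eqref{EqBC} holds we have $U^2n=F|U|^2$, so the form
vanishes on tangent vectors. In particular it has no periods around the holes.
A primitive $H=H_U$ is called a \emph{stream function} of $U$. It satisfies
\begin{equation}\label{EqH}
 |\nabla H|=|U|^2,\qquad \Delta H=2m|\nabla H|,
\end{equation}
and on every arc where \eqref{EqBC} holds
\begin{equation}\label{EqHBC}
 H\text{ is constant},\qquad \pl_nH=F|U|^2 .
\end{equation}

\begin{lemma}\label{LemComp}
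Let $U,V$ be solutions on $R$ and let $w=H_U-H_V$, with any choice of the
additive constants. Suppose that $\limsup w\le0$ at every point of $\pl R$.
Then $w\le0$. If in addition $w\not\equiv0$ and $w(p)=0$ at a point
$p\in\pl R$ which is not a corner, then $\pl_nw(p)<0$.
\end{lemma}

\begin{proof}
By \eqref{EqH} we have $|\Delta w|\le2|m||\nabla w|$. Hence
$\Delta w=b\cdot\nabla w$ with a bounded vector field $b$. The function $w$ lies
in $W^{2,3}_{\rm loc}(R^\circ)$ and is $C^1$ up to the boundary away from the
corners. So the strong maximum principle and Hopf's boundary point lemma apply;
see Theorems 9.1 and 9.6 and the proof of Lemma 3.4 in \cite{GT}.

Suppose that $\sup w>0$. Then $w$ is not constant, and the supremum is attained
on the boundary $\Gamma$ of a hole. Since $w$ is constant on $\Gamma$, Hopf's
lemma gives
\[
 F\bigl(|U|^2-|V|^2\bigr)=\pl_nw<0\quad\text{everywhere on }\Gamma .
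\]
In particular $U-V$ has no zero on $\Gamma$. But $(U-V)^2n=F|U-V|^2$ on
$\Gamma$. The left side has odd winding number and the right side has winding
number zero. This contradiction shows that $w\le0$. The last assertion now
follows from the strong maximum principle and Hopf's lemma.
\end{proof}

We will also use the lemma with $U=0$ or $V=0$.

\subsection{The Riemann--Hilbert problem}

We need two classical facts, see \cite{Vek} and \cite[Theorem C.1.10]{MS}.

\begin{theorem}\label{ThmRH}
Let $\Sigma$ be a compact connected region with smooth boundary in the plane or
in a flat cylinder, and let $a\in L^3(\Sigma)$.
\begin{enumerate}[\upshape a)]
\item A solution of $2\db Y=a\bar Y$ which vanishes on an open set vanishes
identically.
\item If $\lambda:\pl\Sigma\to S^1$ is smooth, then the real linear operator
\[
 \{Y\in W^{1,3}(\Sigma): Y=\lambda\bar Y\text{ on }\pl\Sigma\}\to L^3(\Sigma),
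 \qquad Y\mapsto2\db Y-a\bar Y,
\]
is Fredholm of index $\chi(\Sigma)+\deg\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{RemRH}
1. On the boundary of a hole, \eqref{EqBC} corresponds to $\lambda=F\bar n$.
This map has degree $+1$ for the boundary orientation, while the hole lowers
$\chi$ by one. So holes do not change the index.

2. Let $\varphi$ be a conformal map from the disc onto a rectangle. Passing to
$Y\circ\varphi$ replaces $a$ by $(a\circ\varphi)\overline{\varphi'}$. Since
$\varphi'$ has four singularities of order $-1/2$, the new coefficient is in
$L^3$ if $a$ is bounded. Consequently, on a rectangle with holes the homogeneous
problem has a nonzero continuous solution whenever $a$ is bounded, $\lambda$ is
constant on the outer boundary, and $\lambda$ has degree $+1$ on each hole: the
index is then $1$.
\end{remark}

\section{The main results}\label{SecMain}

\subsection{Transmission through a ribbon}

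Let $L=NW$ with $N$ a positive integer, and let $R=[0,L]\times[0,W]$. We impose
\eqref{EqBC} with a sign $F_b$ on the bottom wall and a sign $F_t$ on the top
wall, and define $\nu$ by \eqref{EqNu}. Write
\[
 U=e^{-i\pi/4}(\alpha+i\beta)
\]
with real $\alpha,\beta$. These are the components of $(U,\bar U)$ with
horizontal velocity $+1$ and $-1$. In terms of them
\begin{equation}\label{EqAB}
 \pl_x\alpha=(\pl_y+m)\beta,\qquad \pl_x\beta=(-\pl_y+m)\alpha,\qquad
 dH=2\alpha\beta\,dx+(\alpha^2-\beta^2)\,dy .
\end{equation}
A \emph{scattering state} is a solution on $R$ which is continuous also at the
corners, satisfies the two wall conditions, and has $\beta(L,\cdot)=0$. The last
condition says that nothing enters from the right. This is the usual model of a
ribbon between two heavily doped leads \cite{TTTRB}. Since $H$ is constant on
each wall, a scattering state satisfies
\begin{equation}\label{EqFlux}
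 \|\alpha(0,\cdot)\|^2-\|\beta(0,\cdot)\|^2
 =H|_{\rm top}-H|_{\rm bottom}=\|\alpha(L,\cdot)\|^2,
\end{equation}
with norms in $L^2(0,W)$.

\begin{prop}\label{PropScat}
\begin{enumerate}[\upshape a)]
\item A scattering state is determined by $\alpha(0,\cdot)$, and every real
$f\in C_c^\infty(0,W)$ occurs as $\alpha(0,\cdot)$.
\item If $\nu=1$, there is a nonzero scattering state with $\beta(0,\cdot)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
a) If $\alpha(0,\cdot)=0$, then $U$ vanishes on the left end by \eqref{EqFlux}.
Its extension by zero across that end solves \eqref{EqVekua}, so $U=0$ by
Theorem \ref{ThmRH} a).

For existence, extend the environment from $R$ to $[0,L]\times\R$ so that
reflection in each horizontal grid line takes $\omega$ to $-\omega$. By (S1) and
(S2) the maps
\[
 \rho_bU(z)=-iF_b\,\overline{U(\bar z)},\qquad
 \rho_tU(z)=iF_t\,\overline{U(\bar z+2iW)}
\]
preserve the extended equation and the conditions on the holes. A function
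fixed by both satisfies the wall conditions. Each map acts on $\alpha$ and on
$\beta$ by a reflection and a sign. Extend $f$ to $\R$ so that it is fixed by
the two actions on $\alpha$. The extension is smooth and $4W$--periodic.

On the cylinder $[0,L]\times\R/4W\Z$, with the holes removed, impose $\alpha=f$
at $x=0$ and $\beta=0$ at $x=L$. The homogeneous conditions have constant
$\lambda$, so the index is zero by Remark \ref{RemRH}. The integrals of
$\re(U^2dz)$ over the two ends agree, so the uniqueness argument above shows
that the kernel is trivial. Thus there is a unique solution. By uniqueness it
is fixed by $\rho_b$ and $\rho_t$, and its restriction to $R$ is the required
state.

b) If $F_b=1$ and $F_t=-1$, both wall conditions read $\beta=0$. The condition
$\beta=0$ on all of $\pl R$ has constant $\lambda$, so Remark \ref{RemRH}
applies.
\end{proof}

By \eqref{EqFlux} and Proposition \ref{PropScat} the map
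$\alpha(0,\cdot)\mapsto\alpha(L,\cdot)$ extends to a contraction $\mathbf t$ of
$L^2(0,W)$, the \emph{transmission operator}. The \emph{transmission
eigenvalues} are
\[
 T_k=\sup_{\dim E=k}\ \inf_{0\ne f\in E}\frac{\|\mathbf tf\|^2}{\|f\|^2},
 \qquad k=1,2,\dots,
\]
where it suffices to let $E$ run over spaces of real functions in
$C_c^\infty(0,W)$. As is customary, we define $\tau_k\in[0,\infty]$ by
\[
 T_k=\cosh^{-2}\tau_k,\qquad\text{so that}\quad T_k\le4e^{-2\tau_k}.
\]
The \emph{localization length} of the $k$-th channel is
$\xi_k=\limsup_{L\to\infty}L/\tau_k$.

\subsection{Main results}

A \emph{random environment} is one in which $m$ is a measurable random field and
the configuration of holes and signs in each grid square is a random variable
with countably many values. The numbers $\tau_k$, and the numbers $\ell$ below,
are then random variables. Indeed, they are computed from surjective Fredholm
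operators as in Theorem \ref{ThmRH}, which depend continuously on $a\in L^3$.

We say that the law is \emph{square symmetric} if it is invariant under
translations by $W\Z^2$ and under the quarter turn about the center of a grid
square. For example, any stationary isotropic mass is square symmetric for every
$W$. Independent identically distributed masses on the cells of $\Z^2$ are
square symmetric for every integer $W$. Put
\[
 \ell_0=\log(1+\sqrt2).
\]

\begin{theorem}\label{ThmMain}
Suppose that the law of the environment is square symmetric. Then the following
hold for every $L=NW$.
\begin{enumerate}[\upshape a)]
\item For all signs on the walls, $\E\tau_2\ge\ell_0L/W$.
\item If $\nu=1$, then $\tau_1=0$. If $\nu=-1$, then $\E\tau_1\ge\ell_0L/W$.
\item There is a sign $\sigma$, independent of $L$, such that
$\E\tau_1\ge\ell_0L/W$ for $F_b=F_t=\sigma$. If $\omega$ and $-\omega$ have the
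same law, this holds for both signs.
\end{enumerate}
If the law is moreover ergodic under $z\mapsto z+W$, then in each of these
inequalities the corresponding channel has $\xi_k\le W/\ell_0$ almost surely.
\end{theorem}

In Proposition \ref{PropSquare} we attach to each grid square $Q$ a number
$\ell(Q,\omega)>0$, depending only on the environment in $Q$, together with two
families of barriers. The theorem rests on the following deterministic estimate.
Let $Q_1,\dots,Q_N$ be the squares of $R$ from left to right and put
\[
 \Lambda_\pm=\sum_{j=1}^N\ell(Q_j,\pm\omega).
\]

\begin{prop}\label{PropChain}
For every environment, $\tau_2\ge\max(\Lambda_+,\Lambda_-)$. If $F_t=1$, then
$\tau_1\ge\Lambda_+$. If $F_b=-1$, then $\tau_1\ge\Lambda_-$.
\end{prop}

\begin{proof}
Write $\ell_j=\ell(Q_j,\omega)$ for $j\ge1$ and fix $0<s_0<\Lambda_+$. Put
$s_j=s_0-\ell_1-\dots-\ell_j$ and let $J$ be the first index with $s_J<0$. Then
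$0\le s_{J-1}<\ell_J$. Let $p$ be the point on the top side of $Q_J$ given by
Proposition \ref{PropSquare} b) with $s=s_{J-1}$. We claim that every nonzero
scattering state with
\begin{equation}\label{EqGood}
 \|\alpha(0,\cdot)\|^2\le\cosh^2s_0\ \|\alpha(L,\cdot)\|^2
\end{equation}
satisfies $\pl_nH(p)<0$.

For such a state $\alpha(L,\cdot)\ne0$, by \eqref{EqGood} and Proposition
\ref{PropScat} a). Normalize it so that $\|\alpha(L,\cdot)\|=1$, with $H=0$ on
the top wall and $H=-1$ on the bottom wall. Let $M_j\ge0$ be the maximum of $H$
on the segment $x=jW$. By \eqref{EqAB}, $H$ is nondecreasing in $y$ on the right
end, and $H\le-1+\|\alpha(0,\cdot)\|^2$ on the left end. Thus
\[
 M_0\le\sinh^2s_0,\qquad M_N=0 .
\]
Lemma \ref{LemComp} with $V=0$ gives
\begin{equation}\label{EqRight}
 H\le M_j\quad\text{for }x\ge jW .
\end{equation}

We first show that for $s\ge\ell_j$
\begin{equation}\label{EqStep}
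 M_{j-1}\le\sinh^2s\quad\Longrightarrow\quad M_j\le\sinh^2(s-\ell_j).
\end{equation}
If this fails, then $M_j=\sinh^2(s'-\ell_j)$ for some $s'>s$. In particular
$M_j>0$. So $j<N$, and $M_j$ is attained at a point $q$ of the right side of
$Q_j$ which is not a corner. Let $H'$ be the stream function of Proposition
\ref{PropSquare} a) for $Q_j$ and $s'$. Then $H=H'$ on the top and bottom sides,
$H<H'$ on the left side, and $H\le H'$ on the right side with equality at $q$.
At a top corner $H\to0$ and $\liminf H'\ge0$. At a bottom corner $H\to-1$ and
$\liminf H'\ge-1$. So Lemma \ref{LemComp} applies to $H-H'$. The inward normal
at $q$ points to the left, hence
\[
 \pl_xH(q)>\pl_xH'(q)\ge0 .
\]
This contradicts \eqref{EqRight} and proves \eqref{EqStep}.

By induction \eqref{EqStep} gives $M_{J-1}\le\sinh^2s_{J-1}$. Applying it once
more, with $j=J$ and $s=\ell_J$, we get $M_J=0$. Now let $H'$ be the stream
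function of Proposition \ref{PropSquare} b) which belongs to $p$. On $Q_J$ we
again have $H=H'$ on the top and bottom sides, $H<H'$ on the left side,
$H\le H'$ on the right side, and $\limsup(H-H')\le0$ at the corners. Lemma
\ref{LemComp} yields $\pl_nH(p)<\pl_nH'(p)=0$, as claimed.

Recall that $\pl_nH(p)=F_t|U(p)|^2$. If $F_t=1$, the claim shows that no nonzero
state satisfies \eqref{EqGood}, so $\tau_1\ge s_0$. For either value of $F_t$,
the wall condition confines $U(p)$ to a real line, and $p$ does not depend on
the state. So every two-dimensional space of scattering states contains a
nonzero state with $U(p)=0$. By the claim this state violates \eqref{EqGood},
and hence $\tau_2\ge s_0$. Letting $s_0\to\Lambda_+$ we obtain the assertions
about $\Lambda_+$.

Finally, consider the map $U\mapsto-i\,\overline{U(\bar z+iW)}$. It takes
$(\alpha,\beta)(x,y)$ to $(\alpha,-\beta)(x,W-y)$. So it identifies the
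scattering problem with the one whose environment is the mirror image of
$-\omega$ and whose top wall has the sign $-F_b$. Since $\ell$ is invariant
under this reflection, the assertions about $\Lambda_-$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $a,b>0$ and $\sinh a\sinh b=1$, then
\[
 \cosh(a+b)=2+\cosh(a-b)\ge3=\cosh2\ell_0 .
\]
Let $\rho$ be the quarter turn about the center of $Q$. The duality
\eqref{EqKW} therefore gives
\begin{equation}\label{EqSum}
 \ell(Q,\omega)+\ell(Q,-\rho^*\omega)\ge2\ell_0
\end{equation}
for every environment. Put $\mu_\pm=\E\,\ell(Q,\pm\omega)\in(0,\infty]$. These
numbers do not depend on $Q$. Since $\rho^*\omega$ and $\omega$ have the same
law, \eqref{EqSum} implies
\[
 \mu_++\mu_-\ge2\ell_0 .
\]
Choose $\sigma$ with $\mu_\sigma\ge\ell_0$. If $\omega$ and $-\omega$ have the
same law, both signs will do. Then $\E\Lambda_\sigma\ge\ell_0N$, and in the
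ergodic case $\Lambda_\sigma/N\to\mu_\sigma$ almost surely.

By Proposition \ref{PropChain} we always have $\tau_2\ge\Lambda_\sigma$. We have
$\tau_1\ge\Lambda_\sigma$ if $F_b=F_t=\sigma$, and also if $\nu=-1$, which means
$F_t=1$ and $F_b=-1$. If $\nu=1$, then $T_1=1$ by Proposition \ref{PropScat} b)
and \eqref{EqFlux}. This proves all assertions.
\end{proof}

Since $\log T_k\le\log4-2\tau_k$, the inequality \eqref{EqIntro} follows. There
is also a version without randomness. Transmission through a vertical ribbon is
defined by rotating it.

\begin{cor}
Let $\omega$ be any environment. Cut the square $[0,NW]^2$ into $N$ horizontal
ribbons, and also into $N$ vertical ribbons, with any signs on their walls. Then
the mean of $\tau_2$ over these $2N$ ribbons is at least $\ell_0N$.
\end{cor}

\begin{proof}
For each ribbon $\tau_2\ge\frac12(\Lambda_++\Lambda_-)$. Each grid square lies
in one horizontal and one vertical ribbon. By \eqref{EqSum}, applied to $\omega$
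and to $-\omega$, it contributes at least $2\ell_0$ to the sum of these bounds.
\end{proof}

\begin{cor}
Suppose that the law is square symmetric and that the environments in
$Q_1,\dots,Q_N$ are independent. Then
$\PP(\tau_2\le\ell_0N/4)\le e^{-N/8}$.
\end{cor}

\begin{proof}
By \eqref{EqSum} there is a sign $\sigma$ with
$\PP(\ell(Q,\sigma\omega)\ge\ell_0)\ge1/2$. Now use $\tau_2\ge\Lambda_\sigma$ and
Hoeffding's inequality for the number of such squares.
\end{proof}

The last consequence concerns the Landauer conductance $G=\sum_kT_k$. It
converges to the value predicted by the spectral flow, at a rate which does not
depend on the size of the mass.

\begin{cor}
Suppose that there are no holes, that $m$ is almost surely bounded, and that its
law is square symmetric and ergodic under $z\mapsto z+W$. If $\nu=0$, suppose
also that $m$ and $-m$ have the same law. Then almost surely
\[
 \limsup_{L\to\infty}\frac WL\,\log\bigl|G-\max(\nu,0)\bigr|\le-2\ell_0 .
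\]
\end{cor}

\begin{proof}
We show that for every $\eps>0$ the sum $\sum_kT_k^\eps$ is bounded independently
of $L$. Constants may depend on $W$ and $\|m\|_\infty$.

Let $U$ be a scattering state with $\alpha(0,\cdot)=f$ and $H=0$ on the bottom
wall. Then $|H|\le\|f\|^2$ on $\pl R$ by \eqref{EqAB} and \eqref{EqFlux}, and
hence on $R$ by Lemma \ref{LemComp}. Extend $U$ across the walls by $\rho_b$ and
$\rho_t$, and across the right end so that $\alpha$ and $m$ are even and $\beta$
is odd. On $O=(L-W,L+W)\times(-W,2W)$ we then have \eqref{EqVekua},
$|H|\le3\|f\|^2$ and $|\Delta H|\le C|\nabla H|$. Fix a rectangle $O'\Subset O$
containing the closed right end of $R$. Caccioppoli's inequality and
$|\nabla H|=|U|^2$ give $\|U\|_{L^2(O')}\le C\|f\|$.

By interior regularity, the restriction of $L^2$ solutions of \eqref{EqVekua} to
a relatively compact rectangle factors through $W^{1,2}$. Its singular values
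are therefore $O(k^{-1/2})$. The operator $\mathbf t$ factors through any number
of such restrictions, followed by a bounded trace map. So $T_k\le C_rk^{-r}$ for
every $r$, uniformly in $L$.

It follows that $G\le C_\eps T_1^{1-\eps}$ and $G-T_1\le C_\eps T_2^{1-\eps}$.
Now apply Theorem \ref{ThmMain} and let $\eps\to0$.
\end{proof}

\begin{remark}
Suppose that there are no holes and that $m=m(y)$. Separation of variables in
\eqref{EqAB} gives $\tau_k=L\kappa_k$, where $\kappa_k^2$ are the eigenvalues of
$(\pl_y+m)(-\pl_y+m)$ under the wall conditions. This shows the following.

1. For $m=0$ and $\nu=0$ we have $\tau_k=\pi(k-\frac12)L/W$. So the linear
dependence on $W$ cannot be improved, and in part c) of the theorem $\ell_0$
cannot be replaced by a constant larger than $\pi/2$.

2. For a constant mass $m<0$ and $F_b=F_t=1$, the number $\kappa_1$ is
exponentially small in $W$. So part c) fails in general for one of the two
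signs.

3. A mass which changes sign across many wide horizontal layers has many small
$\kappa_k$. So invariance under the quarter turn cannot simply be dropped.
\end{remark}

\section{The model problem on a square}\label{SecSquare}

It remains to construct the number $\ell$ and the barriers. Let $Q$ be a grid
square with corners $z_1,z_2,z_3,z_4$, listed counterclockwise starting at the
bottom left. We impose \eqref{EqBC} with
\begin{equation}\label{EqAlt}
 F=1\text{ on the horizontal sides},\qquad F=-1\text{ on the vertical sides}.
\end{equation}
These signs are unrelated to $F_b$ and $F_t$.

Let $\zeta$ map the full square, holes included, conformally onto the upper half
plane, taking the corners to real points $a_1<a_2<a_3<a_4$. Define holomorphic
functions $h$ and $h_j$ by
\[
 h^2=\frac{i\,\zeta'}{\prod_{k=1}^4(\zeta-a_k)},\qquad h_j=(\zeta-a_j)\,h .
\]
On the sides $\zeta'n=i|\zeta'|$, and the product in the denominator is negative
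on the horizontal sides and positive on the vertical ones. Hence $h$ and $h_j$
satisfy \eqref{EqBC} with the signs \eqref{EqAlt}. Each $h_j$ is continuous and
nonzero on $Q$ away from the corners, including at the point where
$\zeta=\infty$. By Schwarz reflection $\zeta-a_k$ has a double zero at $z_k$, so
$h^2$ has a simple pole there.

Let $\cS$ be the real vector space of solutions $U$ on $Q$ which satisfy
\eqref{EqBC} with the signs \eqref{EqAlt} and for which $U/h$ has a limit at
each corner. These limits are real, since $U/h$ is real on the sides. We put
\[
 c_k(U)=\Bigl(\frac\pi2\,\bigl|\operatorname{Res}_{z_k}h^2\bigr|\Bigr)^{1/2}
 \lim_{z\to z_k}\frac{U(z)}{h(z)} .
\]
The stream function $H$ of $U$ is constant on each side. Near $z_k$ we have
$U^2=(C+o(1))/(z-z_k)$ with $|C|=2c_k^2/\pi$, and $C$ is purely imaginary because
$\re(U^2dz)$ vanishes along the sides. Integrate $\re(U^2dz)$ over a small
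circular arc about $z_k$, starting on the horizontal side, where
$\pl_nH\ge0$. At the angle $\vartheta\in[0,\pi/2]$ from that side we get
\begin{equation}\label{EqCorner}
 H=H|_{\rm horizontal\ side}+\frac2\pi\,c_k^2\,\vartheta+o(1),\qquad z\to z_k .
\end{equation}
Consequently
\begin{equation}\label{EqValues}
 H|_{\rm left}=H|_{\rm bottom}+c_1^2=H|_{\rm top}+c_4^2,\qquad
 H|_{\rm right}=H|_{\rm bottom}+c_2^2=H|_{\rm top}+c_3^2,
\end{equation}
and in particular
\begin{equation}\label{EqLorentz}
 c_1^2-c_4^2=H|_{\rm top}-H|_{\rm bottom}=c_2^2-c_3^2 .
\end{equation}

\begin{lemma}\label{LemS}
The space $\cS$ has dimension two. For $0\ne U\in\cS$ at most one of the numbers
$c_k(U)$ vanishes.
\end{lemma}

\begin{proof}
If $c_k$ vanishes at two opposite corners, it vanishes at all four by
\eqref{EqLorentz}. So suppose that it vanishes at two adjacent corners. By
\eqref{EqValues} we may take $H=0$ on three sides, and among them there are a
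horizontal and a vertical one. Let $d$ be the value on the fourth side, and
assume $U\ne0$. If $d\le0$, then \eqref{EqCorner} and Lemma \ref{LemComp} give
$\pl_nH<0$ on the three sides. This contradicts \eqref{EqHBC} on the horizontal
one. If $d\ge0$, the same argument for $-H$ contradicts \eqref{EqHBC} on the
vertical one. This proves the second assertion, and it follows that
$\dim\cS\le2$.

To construct solutions, put $U=h_jY$. The equation becomes
$2\db Y=m(\bar h_j/h_j)\bar Y$, and the condition on $\pl Q$ becomes $Y=\bar Y$.
On a hole we get $Y=F\bar n(\bar h_j/h_j)\bar Y$. The factor $\bar h_j/h_j$ has
degree zero there, because $h_j$ is holomorphic and nonzero inside the hole. By
Remark \ref{RemRH} there is a nonzero continuous $Y$. Then $U_j=h_jY$ lies in
$\cS$ and $c_j(U_j)=0$. By the second assertion $U_3$ and $U_4$ are linearly
independent.
\end{proof}

\begin{prop}\label{PropSquare}
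There is a number $\ell=\ell(Q,\omega)>0$, depending only on the environment in
$Q$, with the following properties.
\begin{enumerate}[\upshape a)]
\item For every $s\ge\ell$ there is a solution on $Q$ whose stream function $H$
equals $0$ on the top side, $-1$ on the bottom side, $\sinh^2s$ on the left side
and $\sinh^2(s-\ell)$ on the right side. On the right side $\pl_xH\ge0$.
\item For every $0\le s<\ell$ there are a point $p$ of the top side, not a
corner, and a solution on $Q$ vanishing at $p$, whose stream function $H$ equals
$0$ on the top side, $-1$ on the bottom side, a constant larger than $\sinh^2s$
on the left side, and a nonnegative constant on the right side.
\item The number $\ell$ is unchanged when $Q$ and $\omega$ are translated
together, or when $\omega$ is reflected in the horizontal midline of $Q$. If
$\rho$ is the quarter turn about the center of $Q$, then
\begin{equation}\label{EqKW}
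 \sinh\ell(Q,\omega)\,\sinh\ell(Q,-\rho^*\omega)=1 .
\end{equation}
\end{enumerate}
In {\upshape a)} and {\upshape b)}, all limit values of $H$ at a corner lie
between its values on the two adjacent sides.
\end{prop}

\begin{proof}
By Lemma \ref{LemS}, both $(c_1,c_4)$ and $(c_2,c_3)$ are linear coordinates on
$\cS$. By \eqref{EqLorentz} the transition between them belongs to $O(1,1)$.
After changing the signs of some of the functionals $c_k$, which does not affect
\eqref{EqValues}, it takes the form
\begin{equation}\label{EqBoost}
 \begin{bmatrix}c_2\\ c_3\end{bmatrix}
 =\begin{bmatrix}\cosh\ell&-\sinh\ell\\ -\sinh\ell&\cosh\ell\end{bmatrix}
 \begin{bmatrix}c_1\\ c_4\end{bmatrix}
\end{equation}
with $\ell\ge0$. If $\ell=0$, some nonzero solution has $c_3=c_4=0$, which Lemma
\ref{LemS} excludes. So $\ell>0$.

a) Take the element of $\cS$ with $(c_1,c_4)=(\cosh s,\sinh s)$. It has
$(c_2,c_3)=(\cosh(s-\ell),\sinh(s-\ell))$, and \eqref{EqValues} gives the stated
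values of $H$. On the right side $F=-1$ and $\pl_n=-\pl_x$, so
$\pl_xH=|U|^2\ge0$.

b) Normalize $U_3$ by $c_2(U_3)=1$. Then $c_4(U_3)=\sinh\ell$. Since
$c_3(U_4)\ne0$, we may put
\[
 V_p=U_3-\frac{U_3(p)}{U_4(p)}\,U_4
\]
for $p$ on the top side close to $z_3$. The coefficient is real by \eqref{EqBC},
so $V_p\in\cS$ and $V_p(p)=0$. As $p\to z_3$ the coefficient tends to
$c_3(U_3)/c_3(U_4)=0$. Hence for $V_p$ we have $c_2^2-c_3^2\to1$ and
$c_4^2\to\sinh^2\ell>\sinh^2s$. Choose $p$ close to $z_3$ and rescale $V_p$ so
that $c_2^2-c_3^2=1$. The values of $H$ now follow from \eqref{EqValues}.

c) The relation \eqref{EqBoost} gives a description of $\ell$ which does not
single out a corner. Let $0\ne U\in\cS$ have $c_k=0$, for any one $k$. Let $z_i$
be the other end of the horizontal side through $z_k$, and $z_j$ the other end
of the vertical side through $z_k$. Checking the four cases in \eqref{EqBoost}
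we find
\begin{equation}\label{EqRatio}
 \sinh\ell=|c_i|/|c_j| .
\end{equation}
The numbers $c_k^2$ are the absolute values of the jumps of $H$, so they are
preserved by the symmetries (S1) and (S2). This gives the invariance under
translation and reflection.

Now rotate $U$ by $\rho$ as in (S2) and multiply it by $i$. The rotation
interchanges the two signs in \eqref{EqAlt}, and multiplication by $i$ restores
them. So we obtain an element of the space $\cS$ of the environment
$-\rho^*\omega$, again with one vanishing $c_k$. Horizontal and vertical sides
have been interchanged, so the ratio in \eqref{EqRatio} is replaced by its
reciprocal. This is \eqref{EqKW}.

The assertion about the corners follows from \eqref{EqCorner}.
\end{proof}

\end{document}
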